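\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Isomorphisms of multiplier algebras of varieties]
{Isomorphisms of multiplier algebras of varieties: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


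\begin{abstract}
We give a short proof of the theorem of Davidson, Ramsey and Shalit that
the multiplier algebra $\cM_V$ of a variety $V$ in the ball $\bB_d$ is
classified, up to isometric or completely isometric isomorphism, by the
position of $V$ modulo automorphisms of the ball, and that these
isomorphisms are unitarily implemented.

The proof treats all $d\le\infty$ at once, and rests on elementary
properties of positive kernels. It needs neither uniqueness of preduals
nor the theory of free semigroup algebras.

The argument shows that every algebraic isomorphism of $\cM_V$ onto
$\cM_W$ is a composition operator. This was previously known under
restrictions on the dimension and on the varieties.
\end{abstract}

\subjclass[2020]{47L30, 47A13, 46E22}
\keywords{Multiplier algebras, Drury-Arveson space, isomorphism problem}
\maketitle

\section{Introduction}

This paper concerns the multiplier algebras $\cM_V$ obtained by
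restricting Drury-Arveson space to a variety $V$ in the unit ball $\bB_d$.
By a theorem of Agler and McCarthy \cite{AM00}, they account for the
multiplier algebras of all separable irreducible complete Pick spaces.

The main theorem of Davidson, Ramsey and Shalit \cite[Theorem~4.5]{DRS}
says that the completely isometric isomorphisms of $\cM_V$ onto $\cM_W$
are exactly the compositions with automorphisms of the ball that take $W$
onto $V$, and that they are unitarily implemented. For $d<\infty$, they
reach the same conclusion for isometric isomorphisms
\cite[Theorem~5.9]{DRS}. Salomon and Shalit \cite{SS} extended this to
$d=\infty$. They also pointed out that in infinite dimensions the two
varieties must be embedded with the same affine codimension, which can
always be arranged. We prove all of these statements in
Theorem~\ref{T:main}.

The difficulty is to show that an isomorphism carries point evaluations to
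point evaluations. When $d=\infty$, the proofs in \cite{DRS,SS} obtain this
from the theorem of Kennedy and Yang \cite{KY} that $\cM_V$ has a strongly
unique predual, which is derived from a noncommutative Lebesgue
decomposition. When $d<\infty$, one may appeal instead to the description
by Davidson and Pitts \cite{DPalg} of the characters of the free semigroup
algebra. The shortest complete proof that we know of follows the theorem
of Kennedy and Yang with a computation on $3\times3$ Pick matrices, as in
\cite[Theorem~5.9]{DRS} or Hartz \cite[Propositions~3.1 and~4.1]{Hartz}.

We replace this step by a direct argument. Countably many characters which
are not point evaluations can be annihilated simultaneously by contractive
multipliers close to $1$. It follows that the set of points at which an
isomorphism fails to give a point evaluation is the support of an
idempotent, and this idempotent is then seen to be zero. The multipliers
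come from one step of the Cholesky algorithm. A second such step, a compact
form of the known Pick matrix computation, finishes the proof. The only
background required is the positivity test for multipliers and the formula
for the automorphisms of the ball. Not even Pick interpolation is used.

The direct argument does not require the isomorphism to be isometric. So we
find that every algebraic isomorphism of $\cM_V$ onto $\cM_W$ is a
composition operator (Theorem~\ref{T:comp}). This is proved in
\cite[Theorem~5.6]{DRS} when $d<\infty$ and each variety is the union of a
discrete variety and finitely many irreducible ones. As far as we know, the
general case is new.

The closest earlier work is that of Aleman, Hartz, McCarthy and Richter
\cite[Proposition~4.2]{AHMR17}. They show, by means of Leech's theorem,
that the weak-$*$ continuous characters form a Gleason part, and this
contains the case of a single character in our
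Proposition~\ref{P:annihilate}. Our Lemma~\ref{L:denominator} is a weak
form of the factorization theorems of \cite{AHMR18} and of Jury and Martin
\cite{JM}. Its proof adapts the known argument that extremal functions are
contractive multipliers; see \cite{MT,AHMR18}. Idempotents and zero
divisors are already used, in special cases, in
\cite[Lemma~5.2 and Corollary~5.4]{DRS}. What we add is the simultaneous
treatment of countably many characters, and the idempotent that it
produces. Results of \cite{DRS} are numbered as in the revised arXiv
version.

\section{Kernels and varieties}

\subsection*{Notation}

Throughout, $1\le d\le\infty$ and $\bC^\infty=\ell^2$. We write $|z|$ for
the norm of $z\in\bC^d$. Drury-Arveson space $H^2_d$ is the Hilbert
function space on the open unit ball $\bB_d$ with kernel
\[
 k(z,w)=k_w(z)=\frac1{1-\ip{z,w}} .
\]
The monomials form an orthogonal basis, with
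$\|z^\alpha\|_2^2=\alpha!/|\alpha|!$.

A \emph{variety} is a nonempty set $V\subseteq\bB_d$ which is the common
zero set of some functions in $H^2_d$. Put
$\cF_V=\ol{\spn}\{k_v:v\in V\}$. Its orthogonal complement consists of the
functions that vanish on $V$, and restriction identifies $\cF_V$ with the
Hilbert function space on $V$ whose kernel is $k|_{V\times V}$. This space
contains the constants. Its members are continuous on $V$, because
$w\mapsto k_w$ is norm continuous.

Let $\cM_V$ be the multiplier algebra of $\cF_V$, and write $\cM_d$ when
$V=\bB_d$. Thus $\cM_V\subseteq\cF_V$. We use $\|f\|$ for the norm of the
multiplication operator $M_f$, and $\|f\|_2$ for the Hilbert space norm.
Evaluation at $v\in V$ is a character of $\cM_V$, denoted by $\rho_v$. As
on any Banach algebra, all characters are contractive.

\subsection*{Positive kernels}

We write $L\ge0$ if the kernel $L$ is positive semidefinite. Products of
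positive kernels are positive. If $L\ge0$ and $L(0,0)>0$, then
\begin{equation}\label{E:cholesky}
 L(z,w)-\frac{L(z,0)L(0,w)}{L(0,0)}\ge0 .
\end{equation}
Indeed, this is the kernel of the subspace of functions vanishing at $0$
in the Hilbert space of $L$.

We will use the standard test for multipliers; see \cite{AM02,PR}. Let
$\cH_1$ and $\cH_2$ be Hilbert function spaces on one set, with kernels
$K_1$ and $K_2$. Let $(f_i)$ be a finite or infinite sequence of functions
which is square summable at each point. Then the map
$(h_i)\mapsto\sum f_ih_i$, defined on finitely supported sequences, is a
contraction of $\bigoplus\cH_1$ into $\cH_2$ if and only if
\begin{equation}\label{E:test}
 K_2(z,w)-\sum_i f_i(z)\ol{f_i(w)}\,K_1(z,w)\ge0 .
\end{equation}

In particular, the unit ball of $\cM_V$ is closed under pointwise limits.
Also, since $(1-\ip{z,w})k(z,w)=1$, the coordinate functions $Z_i$ form a
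row contraction on $\cF_V$. Hence $z\mapsto\ip{z,\xi}$ is a contractive
multiplier for every unit vector $\xi$.

\subsection*{Automorphisms of the ball}

For $a\in\bB_d$, let $T_a$ be the invertible operator which is the identity
on $\bC a$ and is multiplication by $(1-|a|^2)^{1/2}$ on $a^\perp$. The map
\begin{equation}\label{E:sigma}
 \sigma_a(z)=\frac{T_a(a-z)}{1-\ip{z,a}}
\end{equation}
is an involutive automorphism of $\bB_d$ that exchanges $a$ and $0$, and
\begin{equation}\label{E:identity}
 1-\ip{\sigma_a(z),\sigma_a(w)}
 =\frac{(1-|a|^2)(1-\ip{z,w})}{(1-\ip{z,a})(1-\ip{a,w})} .
\end{equation}
Every automorphism is some $\sigma_a$ followed by a unitary. See
\cite[Theorems~2.2.2 and~2.2.5]{Rudin}, and \cite{HS} for $d=\infty$.

Call a bijection $F:W\to V$ between varieties a \emph{rescaling} if there
are nonzero scalars $c_w$ such that
\[
 k(z,w)=\ol{c_z}\,c_w\,k(F(z),F(w))\quad\text{for }z,w\in W .
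\]
Inverses and compositions of rescalings are rescalings. The following is
the easy half of the classification, as in \cite[Proposition~4.1]{DRS} and
\cite{SS}.

\begin{proposition}\label{P:easy}
\leavevmode
\begin{enumerate}
\item If $F:W\to V$ is a rescaling, then there is a unitary
$U:\cF_V\to\cF_W$ such that $U^*k_w=c_wk_{F(w)}$ and
$UM_fU^*=M_{f\circ F}$. So $f\mapsto f\circ F$ is a completely isometric
isomorphism of $\cM_V$ onto $\cM_W$.
\item An automorphism of $\bB_d$ maps each variety onto a variety, and
restricts to a rescaling between them.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The families $(k_w)$ and $(c_wk_{F(w)})$ have the same inner products,
and they span dense subspaces of $\cF_W$ and $\cF_V$. This gives $U$. Since
$(Uh)(w)=\ol{c_w}\,h(F(w))$, we have $U(fh)=(f\circ F)\,Uh$ for
$f\in\cM_V$. Surjectivity follows by considering $F^{-1}$.

(2) By \eqref{E:identity}, $\sigma_a$ is a rescaling of $\bB_d$, with
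$c_w=(1-|a|^2)^{1/2}\,\ol{k_a(w)}$. Hence every automorphism $F$ is a
rescaling. For $h\in H^2_d$, the formula for $Uh$ shows that $F^{-1}$ takes
the zero set of $h$ onto that of $Uh$. So automorphisms preserve varieties.
\end{proof}

\section{Characters of $\cM_V$}

We first recognize the point evaluations by their behaviour in the Hilbert
space norm; compare \cite[Section~5]{Hartz}.

\begin{lemma}\label{L:evaluation}
If a character $\rho$ of $\cM_V$ is bounded with respect to $\|\cdot\|_2$,
then $\rho=\rho_\lambda$ for some $\lambda\in V$.
\end{lemma}

\begin{proof}
Choose $x\in\cF_V\subseteq H^2_d$ with $\rho(f)=\ip{f,x}$ for $f\in\cM_V$,
and set $\lambda_i=\rho(Z_i)$. For $h\in H^2_d$, the number $\ip{h,x}$
depends only on $h|_V$. Thus $\ip{z^\alpha,x}=\lambda^\alpha$ for every
monomial, and
\[
 \|x\|_2^2=\sum_\alpha\frac{|\alpha|!}{\alpha!}\,|\lambda^\alpha|^2
 =\sum_{n\ge0}\Big(\sum_i|\lambda_i|^2\Big)^n .
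\]
This is finite, so $\lambda\in\bB_d$, and then $x=k_\lambda$. Every
$h\in H^2_d$ that vanishes on $V$ satisfies $h(\lambda)=\ip{h,x}=0$. As $V$
is a variety, $\lambda\in V$.
\end{proof}

The next lemma supplies a common denominator. On the disc, $u$ would be the
outer function with modulus $(1+\sum|g_n|^2)^{-1/2}$.

\begin{lemma}\label{L:denominator}
Suppose that $0\in V$, and that $g_1,g_2,\ldots\in\cM_V$ satisfy
$\ep:=\sum\|g_n\|_2^2<\infty$. Then there is a $u\in\cM_V$ such that
\[
 \|u\|\le1,\qquad \|ug_n\|\le1\ \text{ for all }n,
 \qquad\text{and}\qquad \|1-u\|_2^2\le\ep .
\]
\end{lemma}

\begin{proof}
Set $g_0=1$, and let $\cK$ consist of those $h\in\cF_V$ for which
\[
 \|h\|_\cK^2:=\sum_{n\ge0}\|g_nh\|_2^2<\infty .
\]
The map $h\mapsto(g_nh)_{n\ge0}$ identifies $\cK$ with a closed subspace of
$\bigoplus\cF_V$, and $\|h\|_2\le\|h\|_\cK$. So $\cK$ is a Hilbert function
space on $V$; let $K$ be its kernel. Since $\|1\|_\cK^2=1+\ep$, we have
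$K(0,0)\ge(1+\ep)^{-1}$. Define
\[
 u(z)=K(z,0)\big/K(0,0)^{1/2} .
\]

The coordinate functions form a row contraction on $\cK$, because
\[
 \Big\|\sum_iZ_ih_i\Big\|_\cK^2
 =\sum_n\Big\|\sum_iZ_i\,g_nh_i\Big\|_2^2
 \le\sum_n\sum_i\|g_nh_i\|_2^2=\sum_i\|h_i\|_\cK^2 .
\]
By \eqref{E:test}, the kernel $L(z,w)=(1-\ip{z,w})K(z,w)$ is positive. Now
$L(z,0)=K(z,0)$, so \eqref{E:cholesky} reads $L(z,w)-u(z)\ol{u(w)}\ge0$.
Multiplying by $k$ gives
\[
 K(z,w)-u(z)\ol{u(w)}\,k(z,w)\ge0 .
\]
By \eqref{E:test} again, $u$ multiplies $\cF_V$ contractively into $\cK$.
Hence $\|ug_n\|\le1$ for every $n\ge0$. Finally, $1=k_0$ and
$u(0)=K(0,0)^{1/2}$, so
\[
 \|1-u\|_2^2=1-2u(0)+\|u\|_2^2\le2-2(1+\ep)^{-1/2}\le\ep . \qedhere
\]
\end{proof}

Together, the two lemmas separate the other characters from $V$.

\begin{proposition}\label{P:annihilate}
Let $\Sigma$ be a countable set of characters of $\cM_V$, none of which is
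evaluation at a point of $V$. Then there are contractive multipliers $u_m$,
each annihilated by every member of $\Sigma$, such that $u_m\to1$ pointwise
on $V$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is nonempty and, by Proposition~\ref{P:easy},
that $0\in V$. List $\Sigma$ as $\tau_1,\tau_2,\ldots$, with each member
repeated infinitely often. By Lemma~\ref{L:evaluation}, there are
$g_n\in\cM_V$ with $\|g_n\|_2\le2^{-n}$ and $|\tau_n(g_n)|\ge n$. Apply
Lemma~\ref{L:denominator} to the sequence $(g_n)_{n>m}$ to obtain $u_m$.
Then $\|1-u_m\|_2\to0$, so $u_m\to1$ pointwise. Moreover
\[
 n\,|\tau_n(u_m)|\le|\tau_n(u_mg_n)|\le1\quad\text{for }n>m .
\]
Each $\tau\in\Sigma$ equals $\tau_n$ for arbitrarily large $n$, and
therefore $\tau(u_m)=0$.
\end{proof}

\section{Algebraic isomorphisms}

No continuity is assumed in the following theorem, and $d=\infty$ is
allowed.

\begin{theorem}\label{T:comp}
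Let $V$ and $W$ be varieties in $\bB_d$, and let $\phi:\cM_V\to\cM_W$ be an
algebra isomorphism. Then there is a bijection $F:W\to V$ such that
$\phi(f)=f\circ F$ for all $f\in\cM_V$.
\end{theorem}

\begin{proof}
Each $\rho_w\circ\phi$ is a character, and so is continuous. Thus $\phi$ is
bounded, by the closed graph theorem. Let
\[
 X=\{w\in W:\rho_w\circ\phi\text{ is not evaluation at a point of }V\},
\]
and let $D$ be a countable dense subset of $X$. Take the multipliers $u_m$
given by Proposition~\ref{P:annihilate} for
$\Sigma=\{\rho_w\circ\phi:w\in D\}$.

The continuous function $\phi(u_m)$ vanishes on $D$, and hence on $X$. For
$w\in W\setminus X$, there is a $v\in V$ such that
$\phi(u_m)(w)=u_m(v)\to1$. So the bounded sequence $1-\phi(u_m)$ converges
pointwise to the characteristic function $e$ of $X$. Consequently
$e\in\cM_W$. Now $e\,\phi(u_m)=0$, whence
\[
 \phi^{-1}(e)\,u_m=0\quad\text{for all }m .
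\]
Letting $m\to\infty$ gives $\phi^{-1}(e)=0$. Therefore $X$ is empty.

So there is a map $F:W\to V$ with $\phi(f)=f\circ F$. Likewise
$\phi^{-1}(g)=g\circ G$ for some $G:V\to W$. Applying $\phi^{-1}\phi$ and
$\phi\phi^{-1}$ to the coordinate functions shows that $G=F^{-1}$.
\end{proof}

This removes the hypothesis on the varieties from
\cite[Theorem~5.6]{DRS}. To state the result in that form we need the Pick
property of $H^2_d$, namely that every element of $\cM_V$ is the
restriction of an element of $\cM_d$ \cite{AM00,DPpick}. It is used only in
the following corollary, on which nothing else depends.

\begin{corollary}
Let $V$ and $W$ be varieties in $\bB_d$ with $d<\infty$, and let
$\phi:\cM_V\to\cM_W$ be an algebra isomorphism. Then there are holomorphic
maps $F,G:\bB_d\to\bC^d$, with coordinates in $\cM_d$, such that
$F|_W:W\to V$ and $G|_V:V\to W$ are mutually inverse, $\phi(f)=f\circ F|_W$
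and $\phi^{-1}(g)=g\circ G|_V$.
\end{corollary}

\begin{proof}
The two maps in the proof of Theorem~\ref{T:comp} have coordinates
$\phi(Z_i)\in\cM_W$ and $\phi^{-1}(Z_i)\in\cM_V$. Extend each of these to
an element of $\cM_d$.
\end{proof}

\begin{remark}
On bounded subsets of a multiplier algebra, weak-$*$ convergence is the
same as pointwise convergence. So by Theorem~\ref{T:comp} and the
Krein-Smulian theorem, every algebra isomorphism of $\cM_V$ onto $\cM_W$ is
a weak-$*$ homeomorphism, for any $d\le\infty$.
\end{remark}

\section{Isometric isomorphisms}

It remains to see what an isometry forces on $F$. The lemma below is the
Pick matrix argument of \cite[Theorem~5.9]{DRS} and
\cite[Proposition~3.1]{Hartz}, written as an application of
\eqref{E:cholesky}.

\begin{lemma}\label{L:schwarz}
Let $V$ and $W$ be varieties containing $0$, and let $F:W\to V$ be a
bijection with $F(0)=0$. If $f\mapsto f\circ F$ is an isometry of $\cM_V$
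onto $\cM_W$, then $\ip{F(z),F(w)}=\ip{z,w}$ for all $z,w\in W$.
\end{lemma}

\begin{proof}
Fix $w\in W$; we may suppose that $w\ne0$. The function
$f(z)=\ip{F(z),F(w)}/|F(w)|$ is the image of a contractive linear
multiplier, so $\|f\|\le1$. Also $f(0)=0$ and $f(w)=|F(w)|$. The kernel
$(1-f(z)\ol{f(y)})\,k(z,y)$ is positive, and it equals $1$ when $z$ or $y$
is $0$. By \eqref{E:cholesky}, it stays positive when we subtract $1$. That
is,
\[
 P(z,y):=\big(\ip{z,y}-f(z)\ol{f(y)}\,\big)\,k(z,y)\ge0 .
\]
From $P(w,w)\ge0$ we get $|F(w)|\le|w|$. The same reasoning for $F^{-1}$
gives the reverse inequality, so $P(w,w)=0$. By the Cauchy-Schwarz
inequality, $P(z,w)=0$ for all $z\in W$. This says that
$\ip{z,w}=f(z)\ol{f(w)}=\ip{F(z),F(w)}$.
\end{proof}

The \emph{affine codimension} $\codim V$ is the codimension in $\bC^d$ of
$\ol{\spn}(V-a)$, where $a$ is any point of $V$. We can now prove the
classification theorem.

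\begin{theorem}\label{T:main}
Let $V$ and $W$ be varieties in $\bB_d$, where $1\le d\le\infty$, and let
$\phi:\cM_V\to\cM_W$ be an isometric isomorphism. Then $\phi(f)=f\circ F$
for a bijection $F:W\to V$, and the following hold.
\begin{enumerate}
\item $\phi$ is implemented by a unitary which matches each $k_w$ with a
scalar multiple of $k_{F(w)}$. In particular, $\phi$ is completely
isometric.
\item If $d<\infty$, or if $\codim V=\codim W$, then $F$ extends to an
automorphism of $\bB_d$.
\end{enumerate}
Conversely, composition with any automorphism of $\bB_d$ that takes $W$
onto $V$ is a unitarily implemented, completely isometric isomorphism of
$\cM_V$ onto $\cM_W$.
\end{theorem}

\begin{proof}
The converse is Proposition~\ref{P:easy}, and the bijection $F$ is provided
by Theorem~\ref{T:comp}. Choose $b\in W$, and set
\[
 a=F(b),\qquad V_0=\sigma_a(V),\qquad W_0=\sigma_b(W).
\]
Then $F_0=\sigma_a\circ F\circ\sigma_b$ maps $W_0$ onto $V_0$ and fixes
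$0$. By Proposition~\ref{P:easy}, composition with $F_0$ is an isometry of
$\cM_{V_0}$ onto $\cM_{W_0}$. So $F_0$ preserves inner products by
Lemma~\ref{L:schwarz}. Hence $F=\sigma_a\circ F_0\circ\sigma_b$ is a
rescaling, and (1) follows from Proposition~\ref{P:easy}.

As it preserves inner products, $F_0$ extends to a linear isometry $A$ of
$\ol{\spn}\,W_0$ onto $\ol{\spn}\,V_0$. If $d<\infty$, these two subspaces
must have the same codimension. In general, \eqref{E:sigma} shows that
$\ol{\spn}\,V_0=T_a\,\ol{\spn}(V-a)$. So its codimension is $\codim V$, and
similarly for $W_0$. Under either hypothesis in (2), therefore, $A$ extends
to a unitary on $\bC^d$. The automorphism $\sigma_a\circ A\circ\sigma_b$
then extends $F$.
\end{proof}

\begin{remark}
The condition on codimension is absent from \cite[Theorem~4.5]{DRS}, but it
is necessary when $d=\infty$, as observed in \cite[Section~4]{SS}. For
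example, the backward shift is a rescaling of
$W=\{z\in\bB_\infty:z_1=0\}$ onto $V=\bB_\infty$, while no automorphism
maps a proper subset of the ball onto the whole ball.

The condition concerns only the embedding. Regard $V$ and $W$ as the
varieties $V\oplus0$ and $W\oplus0$ in the ball of $\ell^2\oplus\ell^2$.
This changes neither the kernels nor the algebras, and makes both
codimensions infinite. With this convention for $d=\infty$,
Theorem~\ref{T:main} shows for all $V$ and $W$ that $\cM_V$ and $\cM_W$ are
isometrically, or completely isometrically, isomorphic exactly when an
automorphism of the ball takes $W$ onto $V$.
\end{remark}

\end{document}
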